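\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Interior collapse in infinite time for the J\"ager-Luckhaus system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the planar J\"ager-Luckhaus system has global solutions which blow up in infinite time at interior points. In a domain with positively curved boundary, a solution can converge to $k\ge1$ interior and $l$ boundary Dirac masses if and only if $l\ge1$. The least mass for such a collapse is thus $12\pi$, not $8\pi$. Every critical point of the associated interaction energy is attained, and the solutions grow like $\e^{(\gamma+o(1))\sqrt t}$ inside and reach $\e^{(2\gamma+o(1))\sqrt t}$ at the boundary.
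\end{abstract}

\maketitle

\section{Introduction}

We study global unbounded solutions of the J\"ager-Luckhaus system
\begin{equation}\label{JL}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega,\ t>0,\\
0=\Delta v-\mu+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0, & x\in\Omega,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\mathbb R^2$, with $m:=\int_\Omega u_0$ and $\mu:=m/|\Omega|$. In this form of the Keller-Segel model, cells of density $u$ move up the gradient of a signal $v$ which they produce themselves. We ask whether they can concentrate at an interior point as $t\to\infty$.

J\"ager and Luckhaus \cite{JL} discovered finite-time blow-up for \eqref{JL}. Nagai \cite{N95,N01} identified the threshold masses, $8\pi$ in the interior and $4\pi$ at the boundary. Senba and Suzuki \cite{SS02} showed for the parabolic-elliptic model that collapses formed in infinite time carry exactly these masses. With signal degradation, steady states concentrating at interior and boundary points were built by del Pino and Wei \cite{dPW}.

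Interior collapse in infinite time is well understood for two related systems. In the whole plane it occurs at mass $8\pi$ \cite{BCM}, and its rate is known \cite{GM,DPDMW,BC}. In a disk with a Dirichlet condition for $v$, it occurs for radial solutions of mass $8\pi$ \cite{BKLN}, and Kavallaris and Souplet \cite{KS} found that $\ln\|u\|_{L^\infty}$ grows like $\sqrt t$.

For \eqref{JL} the evidence has pointed the other way. Ohtsuka, Senba and Suzuki \cite{OSS} excluded infinite-time blow-up of radial solutions with $m>8\pi$. Mao, Liu and Li \cite{MLL}, whose note is our starting point, proved that radial solutions with $m\le8\pi$ converge to the constant. So no radial solution in a disk blows up in infinite time. Without symmetry, Choi and Seo \cite{CS} showed that generic solutions of mass $4\pi$ in a disk do, and Horstmann \cite{H} obtained one or two boundary collapses for the fully parabolic system. In all examples known to us, the mass ends up on $\partial\Omega$.

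We show that interior collapse does occur, and that it needs a partner on the boundary. Let $G$ be the Neumann Green function, with $-\Delta_xG(x,x')=\delta_{x'}-1/|\Omega|$ and mean zero. Let $n=k+l$, and let $q=(q_1,\dots,q_n)\in\Omega^k\times(\partial\Omega)^l$ consist of distinct points. Put $m_j=8\pi$ for $j\le k$, $m_j=4\pi$ for $j>k$, and
\[
W(q):=\sum_jm_j^2\cR(q_j)+\sum_{i\ne j}m_im_jG(q_i,q_j),\qquad
\cR(q_j):=\lim_{x\to q_j}\Big(G(x,q_j)+\frac4{m_j}\ln|x-q_j|\Big).
\]
The curvature of $\partial\Omega$ is taken positive for a disk.

\begin{theorem}\label{main}
Let $k,l\ge1$, and let $q$ be any critical point of $W$ such that $\partial\Omega$ has positive curvature at $q_{k+1},\dots,q_n$. Then there is a nonnegative $u_0\in C^\infty(\overline\Omega)$ whose solution is global and satisfies
\[
u(\cdot,t)\rightharpoonup 8\pi\sum_{i\le k}\delta_{q_i}+4\pi\sum_{j>k}\delta_{q_j}\quad\text{as }t\to\infty .
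\]
Moreover, with $\gamma>0$ defined in \eqref{gamma} and for small neighbourhoods $U_j$ of $q_j$ in $\overline\Omega$,
\begin{equation}\label{rates}
\lim_{t\to\infty}\frac{\ln\|u(\cdot,t)\|_{L^\infty(U_i)}}{\sqrt t}=\gamma\quad(i\le k),\qquad
\lim_{t\to\infty}\max_{t\le s\le t+1}\frac{\ln\|u(\cdot,s)\|_{L^\infty(U_j)}}{\sqrt t}=2\gamma\quad(j>k).
\end{equation}
\end{theorem}

No symmetry and no nondegeneracy are assumed. The next theorem is a converse. Its first assertion is the quantization mentioned above.

\begin{theorem}\label{converse}
Suppose that a global solution satisfies $u(\cdot,t)\rightharpoonup\sum_jb_j\delta_{q_j}$ as $t\to\infty$, with all $b_j>0$. Then $b_j=m_j$, and at least one $q_j$ lies on $\partial\Omega$. If the free energy \eqref{energy} is bounded below by $-C(1+t)$, then $q$ is a critical point of $W$.
\end{theorem}

The solutions in Theorem~\ref{main} obey this energy bound.

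\begin{corollary}\label{cor}
Let $\partial\Omega$ have positive curvature, and let $k\ge1$. A global solution converging to a sum of exactly $k$ interior and $l$ boundary Dirac masses exists if and only if $l\ge1$. In particular, the masses at which the whole population can collapse in infinite time, with part of it at an interior point, are $12\pi,16\pi,20\pi,\dots$
\end{corollary}

In the unit disk, for example, one limit is $8\pi\delta_{(-r,0)}+4\pi\delta_{(1,0)}$, where $r\approx0.297$ solves $3r^3-7r+2=0$.

\begin{remark}
The mechanism is a slow exchange of mass. The term $-\mu$ pushes an interior aggregate apart. To keep a second moment $I$, it needs a surplus of about $\mu I/4$ over $8\pi$, and this is why it cannot collapse alone. Positive curvature compresses a boundary aggregate, which can therefore afford a deficit proportional to its width. The interior aggregate loses mass at a rate of order $I/\ln(1/I)$. The much smaller boundary aggregate absorbs this mass and returns almost none. Surplus and deficit decrease together, so both aggregates contract.
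\end{remark}

\begin{remark}
We use no approximate solution and no linearization around a bubble. The symmetrized weak formulation of Senba and Suzuki \cite{SS01} gives equations for a few moments. These close up, because one nonnegative quantity, \eqref{A}, governs both the mass exchange and the second moment. The unstable directions are removed by a degree argument with terminal conditions, as in Herrero and Vel\'azquez \cite{HV}. We do not claim convergence to a limit profile.
\end{remark}

Section~\ref{s2} fixes the notation and the test functions. The moment equations are derived in Section~\ref{s3}, and the solutions are constructed in Section~\ref{s4}. Section~\ref{s5} proves Theorem~\ref{converse}, and Section~\ref{s6} establishes the rates.

\section{Preliminaries}\label{s2}

The following facts are standard; see \cite{CW,CS} for the local theory and \cite{NSY,SS01} for the entropy criterion.

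\begin{proposition}\label{local}
For nonnegative $0\not\equiv u_0\in C^0(\overline\Omega)$, the system \eqref{JL} has a unique maximal classical solution on $(0,T_{\max})$ with $\int_\Omega v=0$ and $u$ continuous up to $t=0$. The mass is conserved, and $u>0$ for $t>0$. The time $T_{\max}$ is lower semicontinuous in $u_0$, and $u$ depends continuously on $u_0$ in $C^0(\overline\Omega\times[0,T])$ for $T<T_{\max}$. If $T_{\max}<\infty$, then $\int_\Omega u\ln u$ is unbounded. Finally,
\begin{equation}\label{energy}
\cF:=\int_\Omega u\ln u-\frac12\int_\Omega uv\quad\text{satisfies}\quad
-\cF'=D:=\int_\Omega u|\nabla(\ln u-v)|^2 .
\end{equation}
\end{proposition}

Fix a configuration $q$, and let $m=\sum m_j$. Around the points $q_j$ we take disjoint closed patches with conformal coordinates $z=z_1+iz_2$, $|z|\le r_0$. For $j\le k$ we use $z=x-q_j$. For $j>k$ the patch is the half disk $z_2\ge0$, with $q_j$ at the origin. Write $|\mathrm dx|^2=|\mathrm dz|^2/a(z)$. Then $a\equiv1$ in interior patches. In boundary patches, after replacing $z$ by a real quadratic polynomial in $z$, we have
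\[
a(0)=1,\qquad \nabla a(0)=(0,2\kappa_j),
\]
where $\kappa_j$ is the curvature at $q_j$. There we extend functions evenly, and tangent vector fields by $X(\bar z)=\overline{X(z)}$. In coordinates, the gradient is $a\nabla\phi$ and the divergence is $\dv X-X\cdot\nabla\ln a$. By conformal invariance and reflection,
\begin{equation}\label{green}
G(z,w)=-\frac1{2\pi}\ln|z-w|-\frac{\mathbf 1_{j>k}}{2\pi}\ln|z-\bar w|+\Gamma_j(z,w)
\end{equation}
with $\Gamma_j$ smooth in the patch.

For a Lipschitz field $X$ tangent to $\partial\Omega$, the kernel
$\rho_X(x,x'):=X(x)\cdot\nabla_xG+X(x')\cdot\nabla_{x'}G$
is bounded by \eqref{green}, as observed in \cite{SS01}. We set
\[
\cP(X):=\int_\Omega u\dv X+\frac12\iint\rho_X\,u(x)u(x')=-\int_\Omega uX\cdot\nabla(\ln u-v).
\]
For $\phi\in C^2(\overline\Omega)$ with $\partial_\nu\phi=0$ we then have
\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm dt}\int_\Omega u\phi=\cP(\nabla\phi),\qquad\text{and}\qquad
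|\cP(X)|^2\le D\int_\Omega u|X|^2 .
\end{equation}
The planar model of $\cP$, for an atomless measure $\sigma$ of mass $M$, is
\[
\cP_0(X,\sigma):=\int\dv X\dd\sigma-\frac1{4\pi}\iint K_X\dd\sigma\dd\sigma,\qquad
K_X(y,w):=\frac{(X(y)-X(w))\cdot(y-w)}{|y-w|^2}.
\]
If $X(0)=0$, we put $B_X(y,w):=K_X(y,w)-K_X(y,0)-K_X(0,w)$ and obtain
\begin{equation}\label{split}
\cP_0(X,\sigma)=\int\Big(\dv X-\frac M{2\pi}\frac{X\cdot y}{|y|^2}\Big)\dd\sigma+\cB(X,\sigma),\qquad
\cB(X,\sigma):=-\frac1{4\pi}\iint B_X\dd\sigma\dd\sigma .
\end{equation}

\begin{lemma}\label{kernel}
\textup{(i)} Let $X(0)=0$ and $|\nabla X(y)|\le g(|y|)$ with $g$ nondecreasing. Then
\[
|B_X(y,w)|\le C\Big(\frac{|w|}{|y|}g(|y|)+g(|w|)\Big)\quad\text{for }|w|\le|y|.
\]
If $g(r)=rh(r)$ with $h$ nondecreasing, then $|\cB(X,\sigma)|\le C\int|y|\dd\sigma\int h(|y|)\dd\sigma$.

\textup{(ii)} If $\sigma$ has barycenter $0$ and finite second moment, then
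\begin{equation}\label{A}
\cB(\nabla|y|^4,\sigma)=A(\sigma):=\frac2\pi\iint\frac{(y_1w_2-y_2w_1)^2}{|y-w|^2}\dd\sigma\dd\sigma,
\end{equation}
and $|\cB(\nabla(|y|^2\re(cy^2)),\sigma)|^2\le CM|c|^2A(\sigma)\int|y|^2\dd\sigma$ for $c\in\mathbb C$.
\end{lemma}

\begin{proof}
(i) We have $|K_X(y,w)|\le g(|y|)$ and $|K_X(0,w)|\le g(|w|)$, which settles the case $|w|\ge|y|/2$. Otherwise we estimate $K_X(y,w)-K_X(y,0)$ using $|X(y)|\le|y|g(|y|)$, $|X(w)|\le|w|g(|y|)$ and
$\big|\frac{y-w}{|y-w|^2}-\frac y{|y|^2}\big|=\frac{|w|}{|y||y-w|}$.

(ii) Write $y=(s+ih)\omega$ and $w=(s'+ih)\omega$ with $|\omega|=1$. Then $h^2$ is the integrand in \eqref{A}. For $X=\nabla\phi$ and $f(s)=\phi((s+ih)\omega)$, we have $K_X=(f'(s)-f'(s'))/(s-s')$. For $\phi=|y|^4$ this gives $B_X=4y\cdot w-8h^2$. For $\phi=|y|^2\re(cy^2)$, the difference $B_X-4\re(cyw)$ is a quadratic form in $(s,s',h)$ which vanishes at $h=0$. It is therefore $O(|c||h|(|y|+|w|))$. In both cases the bilinear term integrates to zero.
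\end{proof}

We next introduce the moments. Let $\zeta_j$ be a cut-off in the $j$-th patch, radial in $z$, equal to $1$ for $|z|\le r_0/4$ and to $0$ for $|z|\ge r_0/2$. Carry the measure $\zeta_ju\dd x$ to the $z$-plane, and add its mirror image if $j>k$. Let $\xi_j$ be the barycenter of the result, which is real if $j>k$. Let $\sigma_j$ be the same measure in the variable $y=z-\xi_j$, and let $M_j$ be its mass. We identify $\xi_j$ with a point of $\overline\Omega$, so that $\xi=0$ is the configuration $q$. With $d$ the distance to $\{\xi_1,\dots,\xi_n\}$, put
\begin{gather*}
I:=\int_\Omega ud^2,\qquad N:=\int_\Omega ud^4,\qquad L:=\ln\frac1I,\qquad \varrho:=\max_j|M_j-8\pi|,\\
J_j:=\int|y|\dd\sigma_j,\qquad I_j:=\int|y|^2\dd\sigma_j,\qquad A_j:=A(\sigma_j).
\end{gather*}
Clearly $N+J_j^2+I_j+A_j\le CI$. We call $u$ \emph{concentrated} if $I+\varrho+|\xi|$ is small.

In the $j$-th patch, define $H_j^\xi$ and $h_j$ by
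\[
V_\xi:=\sum_im_iG(\cdot,\xi_i)=-4\ln|y|+H_j^\xi,\qquad
h_j(z):=\int_\Omega\Gamma_j(z,\cdot)\zeta_ju+\sum_{i\ne j}\int_\Omega G(z,\cdot)\zeta_iu .
\]
Then $\|h_j-H_j^\xi\|_{C^2}\le C(\sqrt I+\varrho)$, and $\partial_2h_j=0$ on the real axis if $j>k$. The outer density $(1-\sum\zeta_i)u$ has mass $O(N)$. So for $X$ supported in the $j$-th patch, \eqref{green} gives
\begin{equation}\label{loc}
\frac{8\pi}{m_j}\cP(X)=\cP_0(X,\sigma_j)+\int X\cdot\nabla(h_j-\ln a)\dd\sigma_j+O(N\|X\|_{W^{1,\infty}}).
\end{equation}
Changing $X$ in $|z|\ge r_0/8$ alters the right side only by an error of the same form. We shall therefore drop cut-off factors on that side.

The test functions are built from the operator
\[
\cL:=\Delta+\nabla V_0\cdot\nabla,\qquad\text{modelled near each $q_j$ on}\qquad \cL_0:=\Delta-\frac4r\partial_r .
\]
Note that $\cL_0r^s=s(s-4)r^{s-2}$. We write $f=O_p(|z|^s)$ if $|\nabla^if|\le C|z|^{s-i}$ for $0\le i\le p$. We call $\phi\in C^2(\overline\Omega)$ \emph{flat} if $\partial_\nu\phi=0$ and, for some numbers $c_i(\phi)$,
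\[
\phi=\phi(q_i)+c_i(\phi)|z|^4+O_2(|z|^{21/5})\quad(i\le k),\qquad
\phi=\phi(q_j)+O_2(|z|^4)\quad(j>k).
\]
The function $\e^{-V_0}$ is flat and comparable to $|z|^4$ near each $q_j$. Since $\Delta V_0=\mu$ away from these points,
\begin{equation}\label{eigen}
\cL\e^{-V_0}=-\mu\e^{-V_0}.
\end{equation}

\begin{lemma}\label{linear}
Let $\beta\ge0$, and let $f$ be smooth away from the $q_j$, with $f=O_1(|z|^3)$ near them. Then $\cL\phi-\beta\phi=f$ has a flat solution vanishing at all $q_j$.
\end{lemma}

\begin{proof}
For $C_1\gg C_2\gg1$, the function $\bar\phi=C_1\e^{-V_0}-C_2\sum\zeta_j|z|^5$ satisfies $\bar\phi\ge0$, $\partial_\nu\bar\phi=0$ and $\cL\bar\phi\le-|f|$. Solve the equation outside the sets $\{|z|\le\epsilon\}$, with $\phi=0$ on $|z|=\epsilon$ and $\partial_\nu\phi=0$ on $\partial\Omega$. Then $|\phi|\le\bar\phi$. Letting $\epsilon\to0$ and using Schauder estimates on dyadic annuli, we get a solution with $\phi=O_2(|z|^4)$.

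Near an interior point, $\cL_0\phi=O_1(r^3)$. Hence the angular mean of $\phi$ is $cr^4+O(r^5)$. The angular $L^2$ norm $g(r)$ of the rest satisfies $g''-3g'/r-g/r^2\ge-Cr^3$ where it is positive. As $21/5<2+\sqrt5$, comparison gives $g\le Cr^{21/5}$. Elliptic estimates on annuli finish the proof.
\end{proof}

Taking $\beta=0$ and $f=-\cL\zeta_j$, and adding $\zeta_j$, we obtain flat functions $\theta_j$ with
\[
\cL\theta_j=0,\qquad \theta_j(q_i)=\delta_{ij}.
\]
By the maximum principle, $\sum\theta_j=1$ and $\theta_j>0$ away from the $q_i$. Put $c_{ji}:=c_i(\theta_j)$ for $j\le n$, $i\le k$. Then $\sum_jc_{ji}=0$. Comparison with the local subsolution $r^4+Cr^5$ shows that $c_{ji}>0$ for $j\ne i$. If $k,l\ge1$, the matrix $(c_{ji})_{i,j\le k}$ thus has positive off-diagonal entries and negative column sums. The Perron-Frobenius theorem gives weights $\omega_j>0$ and a unique $\alpha>0$ such that
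\begin{equation}\label{gamma}
\sum_{j\le k}\omega_jc_{ji}=-\alpha\omega_i\quad(i\le k).\qquad\text{We define}\quad\gamma:=8\sqrt{\alpha/\mu}.
\end{equation}

The test functions will move with the barycenters. Let $\phi^\xi$ be the composition of $\phi$ with the map equal to $z\mapsto z-\tilde\zeta(|z|)\xi_j$ in the $j$-th patch and to the identity elsewhere. Here $\tilde\zeta$ is a cut-off equal to $1$ on $[0,3r_0/4]$. This operation preserves the Neumann condition. The \emph{mass surpluses}
\[
e_j:=\int_\Omega u\theta_j^\xi-m_j\qquad\text{satisfy}\qquad
\sum_je_j=0,\qquad e_j=\frac{m_j}{8\pi}(M_j-8\pi)+O(N).
\]

By \eqref{green}, $\cR(\xi_j)=\Gamma_j(\xi_j,\xi_j)-\frac2{m_j}\ln a(\xi_j)$. Therefore
\begin{equation}\label{gradW}
\partial_{\xi_j}W(\xi)=2m_j\nabla(H_j^\xi-\ln a)(\xi_j),
\end{equation}
where only the first component is meant if $j>k$. Suppose that $q$ is critical and $i\le k$. Then $\nabla H_i^0(0)=0$ and $\Delta H^0_i=\mu$, so $\cL|z|^2=-4+\mu|z|^2+4\re(\tau_iz^2)+O_1(|z|^3)$ for some $\tau_i\in\mathbb C$. Since $\cL_0(|z|^2z^2)=-4z^2$, the function
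\begin{equation}\label{psi}
\psi_i:=\zeta_i|z|^2(1+\re(\tau_iz^2))\quad\text{satisfies}\quad
\cL\psi_i=\mu\psi_i-4\theta_i+O_1(|z|^3)
\end{equation}
near every $q_j$. For $j>k$ we put $\psi_j:=\zeta_j(|z|^2+|z|^3)$. In both cases $Y_j:=\int_\Omega u\psi_j^\xi$.

\section{Moment equations}\label{s3}

Here we reduce the motion of a concentrated solution to the following relations.

\begin{proposition}\label{moments}
Let $u$ be concentrated, and put $\cE:=I(I^{1/10}+\varrho+|\xi|+|\xi'|)+\sum_{j>k}J_j^2$. Then $|\xi'|\le C$ and
\begin{equation}\label{pos}
\xi_j'=\frac{a(\xi_j)}{2m_j}\partial_{\xi_j}W(\xi)+O\big(\varrho+\sqrt I+\mathbf 1_{j>k}\sqrt{ID}\big).
\end{equation}
If $q$ is critical, then for flat $\phi$ and $i\le k$,
\begin{align}
\frac{\mathrm d}{\mathrm dt}\int_\Omega u\phi^\xi&=\int_\Omega u(\cL\phi)^\xi+\sum_{j\le k}c_j(\phi)A_j+O(\cE),\label{flat}\\
Y_i'&=\int_\Omega u(\cL\psi_i)^\xi+32\pi+O\big(\varrho^2+\sqrt{A_iI}+\cE\big),\label{vir}\\
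\frac{\mathrm d}{\mathrm dt}\int_\Omega u(\zeta_i|z|^4\ln|z|)^\xi&=4I_i-\frac L2A_i+O\big((J_i+\varrho)\sqrt I+I^{3/4}N^{1/4}\big).\label{log}
\end{align}
For each $\eta>0$ there is $C_\eta$ such that, for $i\le k$,
\begin{equation}\label{thin}
J_i\sqrt I\le\eta I+C_\eta I^2D\qquad\text{if }I+\varrho+|\xi|\le1/C_\eta .
\end{equation}
If $j>k$ and $\kappa_j>0$, then
\begin{equation}\label{bdry}
Y_j'\le-cJ_j+C(\varrho+I+I^{3/2}D).
\end{equation}
\end{proposition}

In particular, \eqref{flat}, \eqref{vir} and \eqref{psi} give
\begin{equation}\label{eY}
e_j'=\sum_{i\le k}c_{ji}A_i+O(\cE),\qquad
Y_i'=\mu Y_i-4e_i+O\big(\varrho^2+\sqrt{(A_i+N)I}+\cE\big)\quad(i\le k).
\end{equation}

The proof rests on two lemmas. The first keeps track of the outer mass, which \eqref{loc} discards.

\begin{lemma}\label{expand}
Let $X$ be a tangent field of bounded Lipschitz norm which vanishes at every $\xi_j$. Then
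\begin{align*}
\cP(X)={}&\int_\Omega u(\dv X+X\cdot\nabla V_\xi)
+\sum_j\frac{m_j}{8\pi}\Big(\cB(X,\sigma_j)-\frac{M_j-8\pi}{2\pi}\int\frac{X\cdot y}{|y|^2}\dd\sigma_j\Big)\\
&+O\Big((\sqrt I+\varrho)\Big(I+\sum_j\Big|\int_\Omega\zeta_juX\Big|\Big)\Big).
\end{align*}
\end{lemma}

\begin{proof}
Split $u$ into the pieces $\zeta_ju$ and the outer density. The self-interaction of the outer density is $O(I^2)$. For $x$ in its support, $\rho_X(x,x')=X(x)\cdot\nabla_xG(x,\xi_j)+O(|x'-\xi_j|)$. Its interaction with the other pieces is thus its integral against $X\cdot\nabla V_\xi$, up to $O((\sqrt I+\varrho)I)$. The logarithmic self-interaction of $\zeta_ju$ is given by \eqref{split}. What remains is $\sum_j\int_\Omega\zeta_juX\cdot\nabla h_j$. Here we replace $h_j$ by $H_j^\xi$, and we bound the difference by expanding $\nabla(h_j-H_j^\xi)$ around $\xi_j$.
\end{proof}

The second lemma says that an aggregate with little dissipation cannot lie along a line.

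\begin{lemma}\label{line}
Consider a sequence of densities and numbers $\lambda>0$ with $I+\varrho+|\xi|+\lambda+\lambda^2D\to0$ and $J_j\le C\lambda$. Let $\tilde\sigma$ be the image of $\sigma_j$ under $y\mapsto y/\lambda$, and let $\sigma$ be a narrow limit of these tight measures. Then $\cP_0(X,\tilde\sigma)\to0$ for each compactly supported Lipschitz field $X$. If $\sigma$ has an atom, or is carried by a line, then it is a Dirac mass.

For $j>k$, the field is assumed symmetric, the atom real, and the line equal to the real axis.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{weak} and \eqref{loc}, applied to $\lambda X(y/\lambda)$. Let $\chi$ be a radial cut-off equal to $1$ on the unit disk. Suppose that $\sigma(\{p\})=b>0$, and take $X=(y-p)\chi((y-p)/\delta)$. The kernels $K_X$ are bounded uniformly in $\delta$, and they equal $1$ near $(p,p)$. They are discontinuous only on the diagonal over an annulus whose $\sigma$-measure tends to $0$ with $\delta$. Passing to the limit and then letting $\delta\to0$, we get $2b-b^2/(4\pi)=0$. Thus $b=8\pi$, the whole mass.

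If $\sigma$ has no atoms, then $\cP_0(X,\sigma)=0$. Suppose that it is carried by a line, which we may take to be $y_2=0$. For $X=(0,y_2\chi(y/K))$ we obtain $\int\chi(y/K)\dd\sigma=0$, which is false for large $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{moments}]
\emph{Positions.} Differentiating the definition of $\xi_j$ gives $\xi_j'\int_\Omega\zeta_ju=\cP(\nabla(\zeta_jy))$ componentwise, with $y_1$ only if $j>k$. Hence $|\xi'|\le C$. Constant fields have $\cP_0=0$, so \eqref{loc} and \eqref{gradW} give \eqref{pos} for $j\le k$. For $j>k$, the gradient of $\zeta_jy_1$ is $(a(\xi_j)\zeta_j,0)$ plus a tangent field of size $O(d)$. By \eqref{weak}, the latter contributes $O(\sqrt{ID})$.

\emph{Proof of \eqref{flat} and \eqref{vir}.} Let $\phi$ be flat or equal to $\psi_i$, and apply Lemma~\ref{expand} to $X=\nabla\phi^\xi$. Since $\sigma_i$ has barycenter $0$, all the integrals $\int_\Omega\zeta_juX$ are $O(I)$. For the same reason the motion of $\xi$ contributes $O(|\xi'|I)$. Next,
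\[
\Delta\phi^\xi+\nabla V_\xi\cdot\nabla\phi^\xi-(\cL\phi)^\xi=O(|\xi|d^2),
\]
except that for $\psi_i$ there is also $\zeta_i$ times a linear function of $y$, which integrates to zero against $u$.

For flat $\phi$, the terms containing $M_j-8\pi$ are $O(\varrho I)$. By Lemma~\ref{kernel}, $\cB(X,\sigma_j)$ equals $c_j(\phi)A_j+O(I^{11/10})$ for $j\le k$ and $O(J_j^2)$ for $j>k$. This proves \eqref{flat}. For $\psi_i$, the leading field $2y$ contributes
\[
\frac{M_i^2}{2\pi}-\frac{(M_i-8\pi)M_i}\pi=32\pi-\frac{(M_i-8\pi)^2}{2\pi}.
\]
The quartic term and the cut-off contribute $O(\sqrt{A_iI}+I^{11/10}+\varrho I)$, again by Lemma~\ref{kernel}.

\emph{Proof of \eqref{log}.} We use \eqref{loc}, \eqref{split} and $\cL_0(r^4\ln r)=4r^2$. The drift term, the motion of $\xi$ and the cut-off contribute $O(\int_\Omega ud^{5/2})=O(I^{3/4}N^{1/4})$. Replacing $M_i$ by $8\pi$ costs $O(\varrho\sqrt I)$. To compute $\cB$, write
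\[
r^4\ln r=-\frac L2r^4+r^4\ln\frac r{\sqrt I}.
\]
The first term gives $-LA_i/2$. Lemma~\ref{kernel}(i) applies to the second with $h(r)=C(\sqrt I+r^2/\sqrt I)$, and gives $O(J_i\sqrt I)$.

\emph{Proof of \eqref{thin}.} Otherwise there is a sequence with $I+\varrho+|\xi|\to0$, $J_i\ge\eta\sqrt I$ and $ID\to0$. Apply Lemma~\ref{line} with $\lambda=\sqrt I$. The second moments of $\tilde\sigma$ are bounded. So $\sigma$ has finite second moment, barycenter $0$ and first moment at least $\eta$. It is not a Dirac mass, and hence has no atoms. Testing $\cP_0(\cdot,\sigma)=0$ with $\chi(y/K)\nabla|y|^4$ and letting $K\to\infty$, we find $A(\sigma)=0$. Then $\sigma$ is carried by a line, a contradiction.

\emph{Proof of \eqref{bdry}.} Put $f:=4\kappa_j|y_2|+3|y|$. Up to the cut-off, the gradient of $\psi_j^\xi$ is
\[
a(\xi_j+y)(2+3|y|)y=a(\xi_j)(2+f)y+\tilde X,\qquad|\nabla\tilde X|\le C(|\xi||y|+|y|^2).
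\]
We have $\cP_0(2y,\sigma_j)=O(\varrho)$. Since $\int y_1\dd\sigma_j=0$ and $\partial_2h_j(\xi_j)=0$, the drift term in \eqref{loc} equals $-4\kappa_ja(\xi_j)\int|y_2|\dd\sigma_j+O(|\xi|J_j+I)$. The motion of $\xi_j$ contributes $O(I)$. Therefore
\[
2Y_j'=a(\xi_j)S+O(\varrho+I+|\xi|J_j),\qquad S:=\cP_0(fy,\sigma_j)-4\kappa_j\int|y_2|\dd\sigma_j ,
\]
and it suffices to prove $S\le-cJ_j+CJ_j^3D$ for sufficiently concentrated $u$.

Suppose that this fails. As $|S|\le CJ_j$, there is a sequence with $I+\varrho+|\xi|+J_j^2D\to0$ and $\liminf S/J_j\ge0$. Apply Lemma~\ref{line} with $\lambda=J_j$, so that $\int|y|\dd\tilde\sigma=1$. With $\chi_K=\chi(\cdot/K)$, we have $\cP_0(\chi_Kfy,\tilde\sigma)\to0$. By \eqref{split} and Lemma~\ref{kernel}(i) with $h=C\mathbf 1_{r\ge K}$,
\[
\cP_0((1-\chi_K)fy,\tilde\sigma)=-\int(1-\chi_K+y\cdot\nabla\chi_K)f\dd\tilde\sigma+O(\varrho+1/K).
\]
We use $f\ge3|y|$, pass to the limit, and then let $K\to\infty$. This gives
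\[
0\le\limsup\frac S{J_j}\le-3\Big(1-\int|y|\dd\sigma\Big)-4\kappa_j\int|y_2|\dd\sigma .
\]
So $\sigma$ lies on the real axis, and no first moment is lost. It therefore has barycenter $0$ and first moment $1$, and is not a Dirac mass. This contradicts Lemma~\ref{line}.
\end{proof}

\section{Global existence and collapse}\label{s4}

In this section the hypotheses of Theorem~\ref{main} hold. For large $\Lambda$ and small $\varepsilon$, we look for a solution which satisfies
\begin{equation}\label{B}
\begin{gathered}
\Lambda^{-1}\varepsilon\e^{-t}\le I\le\Lambda\varepsilon,\qquad|\xi|\le I^{1/3},\qquad N\le IL^{-1/2},\qquad|e|\le\Lambda I,\\
I_i\ge I/\Lambda\quad(i\le k),\qquad e_j\le-I/\Lambda\quad(j>k).
\end{gathered}
\end{equation}

\begin{proposition}\label{exist}
For $\Lambda$ large and then $\varepsilon$ small, there is a global solution with smooth initial datum which satisfies \eqref{B} for all $t\ge0$, together with
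\[
\cF\ge-CL,\qquad\int_t^{t+1}J_j\le CI(t)\quad(j>k),\qquad\lim_{t\to\infty}\frac{L(t)}{\sqrt t}=\gamma .
\]
\end{proposition}

The initial data depend on parameters $\xi^0\in\mathbb C^k\times\mathbb R^l$ and $p\in\mathbb R^n$ with $\sum p_j=0$, taken in the box $|\xi^0|,|p|\le\varepsilon^{1/4}$. Fix a smooth, nonnegative, radial bump function. In the $j$-th patch, let $u_0\dd x$ have as its density in $z$ a dilate of this bump, centered at $\xi_j^0$ and normalized to mass $m_j+p_j$. For $j\le k$, we choose the width so that the second moment per unit mass is $\varepsilon/(8\pi)$. For $j>k$, the width is $\varepsilon$. Outside the patches $u_0=0$. Then at $t=0$, as $\varepsilon\to0$,
\begin{equation}\label{init}
\begin{gathered}
\xi=\xi^0,\qquad e=p+O(\varepsilon^2),\qquad I\sim k\varepsilon,\qquad I_i\sim Y_i\sim\varepsilon\quad(i\le k),\\
N+\sum_{j>k}Y_j\le C\varepsilon^2,\qquad\cF\le C\ln(1/\varepsilon).
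\end{gathered}
\end{equation}
The matrix $\mathcal H:=\operatorname{diag}(1/(2m_j))\nabla^2W(0)$ is diagonalizable with real eigenvalues. Let $\Pi$ be its spectral projection for the negative ones. For $T\ge0$ define
\[
\Phi_T(\xi^0,p):=\Big(\Pi\xi(0)+(1-\Pi)\xi(T),\ \big((4e_i-\mu Y_i)(T)\big)_{i\le k},\ \big((e_j-e_n)(T)\big)_{k<j<n}\Big).
\]
The number of components equals the number of parameters.

Below, $c$ and $C$ may depend on $\Lambda$, while $c_0$ and $C_0$ do not. None of them depends on $T$, $\varepsilon$ or the parameters. The symbol $o(I)$ refers to $I\to0$ with the same uniformity. Note that \eqref{B} implies $\varrho\le CI$.

\begin{lemma}\label{entropy}
As long as \eqref{B} holds,
\[
\cF\ge-CL,\qquad\int_0^tD\le CL(t),\qquad\int_\Omega u\ln u\le CL/I .
\]
In particular, \eqref{B} cannot hold on all of $[0,T_{\max})$ if $T_{\max}<\infty$.
\end{lemma}

\begin{proof}
We claim that a disk of radius $I$ centered in an interior patch has mass at most $8\pi-I$. Otherwise it is close to $\xi_i$, and the part of $\sigma_i$ outside it has mass $O(I)$. Since $\sigma_i$ has barycenter $0$, the disk then lies in $|y|\le CI$. The Cauchy-Schwarz inequality gives $I_i\le CI^2+C\sqrt{IN}=o(I)$, contrary to \eqref{B}. Every other disk of radius $I$ has mass at most $4\pi-cI$, because $e_j\le-I/\Lambda$ for $j>k$ and $N=o(I)$.

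Let $\beta(x)=1/(2\pi)$ in the interior patches and $\beta(x)=1/\pi$ elsewhere. With $\eta=cI$ for a small $c$, we have
\[
G(x,x')\le\beta(x)\ln\frac1{|x-x'|}+C,\qquad\beta(x)\int_{|x'-x|<I}u(x')\dd x'\le4-4\eta .
\]
Young's inequality $bs\le b\ln b+\e^s$ gives
\[
(2-\eta)u(x)\ln\frac1{|x-x'|}\le u(x)\ln_+u(x)+u(x)\ln\frac1\eta+\eta|x-x'|^{\eta-2}.
\]
We multiply by $\beta(x)u(x')$ and integrate over $|x-x'|<I$. Elsewhere $G\le CL$. It follows that
\[
\int_\Omega uv\le(2-\eta)\int_\Omega u\ln_+u+CL,\qquad\text{so}\qquad\cF\ge\frac\eta2\int_\Omega u\ln_+u-CL .
\]
As $\cF(0)\le CL(t)$, the lemma follows from Proposition~\ref{local}.
\end{proof}

\begin{lemma}\label{reduce}
Suppose that \eqref{B} holds on $[0,T]$ and $\Phi_T=0$. Then on $[0,T]$,
\begin{equation}\label{slaved}
N\le CI/L,\qquad 4e_i=\mu I_i+o(I)\quad(i\le k),\qquad I=\sum_{i\le k}I_i+o(I).
\end{equation}
For $0\le s\le t\le\min\{s+1,T\}$, we have $\int_s^tJ_j\le CI(s)$ for $j>k$, and for all $j$,
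\begin{equation}\label{step}
e_j(t)-e_j(s)=\frac{32}{\mu L(s)}\Big((t-s)\sum_{i\le k}c_{ji}e_i(s)+o(I(s))\Big).
\end{equation}
\end{lemma}

\begin{proof}
Call such an interval $[s,t]$ a window. By \eqref{B}, $I$ is comparable to $|e_n|$, and by \eqref{eY}, $|e'|\le CI$. So on a window $I$ varies by a bounded factor, $L$ varies by a bounded amount, and $\int_s^tD\le CL$.

Integrating \eqref{bdry} gives $\int_s^tJ_j\le CI$ for $j>k$. Also $J_j\le C\sqrt I$, and $|\xi'|\le C(|\xi|+\sqrt{I(1+D)})$ by \eqref{pos}. Hence $\int_s^t\cE\le CI^{11/10}$.

Now integrate \eqref{log}. The moment on its left side is $O(I^{3/4}N^{1/4})=o(I)$, and $\int_s^tJ_i\sqrt I=o(I)$ by \eqref{thin}. Since $A_i\ge0$, we obtain
\begin{equation}\label{evap}
\int_s^tA_i=\frac8{L(s)}\Big(\int_s^tI_i+o(I(s))\Big).
\end{equation}
Thus $\int_s^t|e'|\le CI/L$. Summing the increments of $\ln|e_n|$, we find
\[
|L(t_1)-L(t_2)|\le C+\frac{C|t_1-t_2|}{\ln(1/\varepsilon)}\quad\text{on }[0,T].
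\]
So $I$ varies more slowly than any fixed exponential. Precisely, for fixed $b>0$, $\beta$, $\beta'$ and small $\varepsilon$, we have $\varepsilon^2\e^{-bs}\le CI(s)^2$ and
\begin{equation}\label{conv}
\int_s^t|g|\le CI^\beta L^{\beta'}\text{ on all windows}\quad\Longrightarrow\quad
\int_0^T\e^{-b|t-s|}|g(t)|\dd t\le C(I^\beta L^{\beta'})(s).
\end{equation}

We apply this three times. First, $\tilde N:=\int_\Omega u(\e^{-V_0})^\xi$ is comparable to $N$. By \eqref{eigen} and \eqref{flat}, $\tilde N'+\mu\tilde N$ has window integrals $O(I/L)$ in absolute value. With \eqref{init} this gives $N\le CI/L$.

Second, for $Z_i:=\mu Y_i-4e_i$, the window integrals of $|Z_i'-\mu Z_i|$ are $O(IL^{-1/2})$ by \eqref{eY}. Integrating backwards from $Z_i(T)=0$ gives $Z_i=o(I)$. Moreover $Y_i=I_i+O(N)$.

Third, for $j>k$ and small $\delta>0$, we have $Y_j\le C(\delta J_j+\delta^{-2}N)$. So \eqref{bdry} yields
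\[
Y_j'\le-\frac c\delta Y_j+C(I+\delta^{-3}N+I^{3/2}D),\qquad\text{whence}\qquad Y_j\le C\delta I+C\delta^{-3}I/L .
\]
As $\delta$ is arbitrary, $Y_j=o(I)$. This proves \eqref{slaved}. Inserting \eqref{slaved} and \eqref{evap} in \eqref{eY} gives \eqref{step}.
\end{proof}

\begin{lemma}\label{improve}
Let $\Lambda$ be large and then $\varepsilon$ small. If \eqref{B} holds on $[0,T]$ and $\Phi_T=0$, then all inequalities in \eqref{B} are strict on $[0,T]$.
\end{lemma}

\begin{proof}
The bound for $N$ is strict by \eqref{slaved}. Put $E:=\sum_{i\le k}\omega_ie_i$. By \eqref{slaved}, $c_0I\le E\le C_0I$. By \eqref{step} and \eqref{gamma},
\begin{equation}\label{rec}
E(s+1)=E(s)\Big(1-\frac{32\alpha+o(1)}{\mu L(s)}\Big).
\end{equation}
Within a window each $e_j$ changes by $o(I)$, so it is enough to follow integer times. By \eqref{rec} and \eqref{init}, $c_0\varepsilon\e^{-t}\le I\le C_0\varepsilon$.

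Let $j\le k$. The signs of the $c_{ji}$ and \eqref{slaved} give $\sum_ic_{ji}e_i\ge c_0E-C_0e_j$. So whenever $e_j/E\le c_0/(2C_0)$, the next step increases $e_j$ and decreases $E$. In any step the ratio changes by $o(1)$. Initially it is close to $1/\sum\omega_i$, by \eqref{init} and \eqref{slaved}. Hence, with a new $c_0$, we have $e_j\ge c_0E$ and $I_j\ge c_0I$ throughout.

Let $j>k$. Then $\sum_ic_{ji}e_i\ge c_0E$. So $e_j+c_1E$ increases along the integers, for a small $c_1>0$ independent of $\Lambda$. At time $T$, we have $e_j=-\frac1l\sum_{i\le k}e_i\le-2c_1E$. Therefore $e_j\le-c_1E/2$ on $[0,T]$. Since $\sum e_j=0$, also $|e|\le C_0I$.

Finally, \eqref{pos} and $|\xi|^2\le I^{2/3}$ give $\xi'=\mathcal H\xi+g$, where the window integrals of $|g|$ are $O(\sqrt{IL})$. Since $\Pi\xi(0)=0$ and $(1-\Pi)\xi(T)=0$,
\[
|\xi(s)|\le C\int_0^s\e^{-c(s-t)}|g|\dd t+C\int_s^T|g|\dd t .
\]
The first term is $O(\sqrt{IL})$ by \eqref{conv}. By \eqref{rec}, $\sqrt{(IL)(t)}\le C(E(t)^{2/5}-E(t+1)^{2/5})$, so the second is bounded by a telescoping sum. Thus $|\xi|\le CI^{2/5}<I^{1/3}$.
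\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
Let $\mathcal O$ be the set of $(T,\xi^0,p)$ such that $(\xi^0,p)$ lies in the open box, $0\le T<T_{\max}$, and \eqref{B} holds strictly on $[0,T]$. It is relatively open in $\{T\ge0\}$, and $\Phi$ is continuous on it.

For each $T_1$, the zeros of $\Phi$ in $\mathcal O$ with $T\le T_1$ form a compact set. Indeed, let $(T,\xi^0,p)$ be a limit of such zeros. Its solution satisfies \eqref{B} on $[0,T]\cap[0,T_{\max})$, so $T<T_{\max}$ by Lemma~\ref{entropy}. Then $\Phi_T=0$, and the inequalities are strict by Lemma~\ref{improve}. At $t=0$ they give $|\xi^0|+|p|\le C\varepsilon^{1/3}$. So the limit lies in $\mathcal O$. By homotopy invariance, the Brouwer degree of $\Phi_T$ on the slice of $\mathcal O$ at $T$ is independent of $T$.

By \eqref{init}, $\Phi_0$ differs from a fixed linear isomorphism by $O(\varepsilon)$. Its degree on the box is thus $\pm1$. Its zeros have $\xi^0=0$, $e_i\sim\mu\varepsilon/4$ for $i\le k$, and $e_j\sim-k\mu\varepsilon/(4l)$ for $j>k$. They all lie in $\mathcal O$ when $\Lambda$ is large. Hence $\Phi_T$ has a zero in $\mathcal O$ for every $T$.

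Let $T\to\infty$ along a sequence for which the parameters converge. The limit solution satisfies \eqref{B} while it exists, so it is global by Lemma~\ref{entropy}. The uniform estimates of Lemma~\ref{reduce} and \eqref{rec} pass to the limit. Since $L=\ln(1/E)+O(1)$, \eqref{rec} shows that $E\to0$ and that the increments of $\ln^2E$ along the integers tend to $64\alpha/\mu=\gamma^2$. Hence $L(t)/\sqrt t\to\gamma$.
\end{proof}

\section{Necessity of a boundary collapse. Proof of Theorem~\ref{converse}}\label{s5}

The same moment equations rule out a purely interior collapse.

\begin{proof}[Proof of Theorem~\ref{converse}]
By assumption, $I\to0$, $\xi\to0$ and $M_j\to M:=8\pi b_j/m_j$. By \eqref{loc}, the derivative of the bounded function $\frac{8\pi}{m_j}\int_\Omega u\zeta_j|z|^2$ tends to $4M-M^2/(2\pi)$. Hence $M=8\pi$, that is, $b_j=m_j$. In particular $\varrho\to0$.

If $\cF\ge-C(1+t)$, then the time averages of $\sqrt{ID}$ tend to $0$. Averaging \eqref{pos} shows that $q$ is critical.

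Suppose now that $l=0$, with no assumption on $\cF$. Then $\xi'$ converges by \eqref{pos}, and its limit must be $0$. So $q$ is critical, and $\cE=o(I)$ as $t\to\infty$. By \eqref{psi} and Lemma~\ref{linear}, adding a flat function to $\sum\psi_i$ produces $\phi$ with
\[
\cL\phi=\mu\phi-4,\qquad\phi=|z|^2+O(|z|^4)\ \text{ near each }q_i .
\]
The maximum principle gives $\phi>0$ away from the $q_i$. Hence $\int_\Omega u\phi^\xi$ is comparable to $I$.

Let $K$ be large. Choose a logarithmic cut-off $\chi(r)$, equal to $1$ near $0$, for which the support and $\sup(|r\chi'|+|r^2\chi''|)$ are small in terms of $K$. Since $\cL_0(\chi r^4)=r^2(r^2\chi''+5r\chi')$, the function $\tilde\phi$ obtained by adding $K\chi r^4$ to $\phi$ in each patch satisfies $\cL\tilde\phi\ge\mu\phi/2-4$. Put $Y:=\int_\Omega u\tilde\phi^\xi$, which is also comparable to $I$. As $4m=32\pi k$, \eqref{flat} and \eqref{vir} give
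\[
Y'\ge cI+\sum_i\big((K-C)A_i-C\sqrt{A_iI}\big)-C\varrho^2-o(I),
\]
with $c$ and $C$ independent of $K$. For large $K$ and $t$, it follows that $Y'\ge cY-C\varrho^2$.

Let $\overline Y(t):=\sup_{s\ge t}Y(s)$. By \eqref{eY}, $|e'|\le CI$ and $Y_i'=-4e_i+O(I+\varrho^2)$. Integrating over $[t,t+1]$, we get $\varrho(t)\le C\overline Y(t)$. Integrating the inequality for $Y$ backwards from infinity now gives $\overline Y\le C\overline Y^2$. This is impossible, since $0<\overline Y\to0$.
\end{proof}

\section{Grow-up rates. Proof of Theorem~\ref{main}}\label{s6}

Let $u$ be the solution from Proposition~\ref{exist}. To pass from its moments to its supremum, we first show that the aggregates never shrink far below their natural sizes $\sqrt I$ and $I$.

\begin{lemma}\label{spread}
Let $\eta\in(0,1/10)$. Put $r_j:=I^{1/2+\eta}$ for $j\le k$ and $r_j:=I^{1+2\eta}$ for $j>k$. There is $\delta_\eta>0$ such that, for all large $t$, every disk of radius $r_j$ has $\sigma_j$-measure at most $8\pi-\delta_\eta$.
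\end{lemma}

\begin{proof}
Both $s$ and $1-\e^{-s}$ solve $s\varphi''+(s-1)\varphi'-\varphi+1=0$. Take $\varphi:=s-\chi(s)(\e^{-s}-1+s)$, where $0\le\chi\le1$ vanishes near $0$, equals $1$ for $s\ge1$, and has $|s\chi'|+|s^2\chi''|$ small. Then
\[
s\varphi''+(s-1)\varphi'-\varphi+1\ge-\eta\varphi,\qquad\tfrac12\min\{s,1\}\le\varphi\le\min\{s,1\}.
\]
Fix a large $t_0$. For $0<r<R_0<1$ to be chosen, put $R^2:=r^2+4(t_0-t)$, and consider the times at which $r\le R\le R_0$. On this interval $I$ is comparable to $I_0:=I(t_0)$. The function $\phi:=R^2\varphi(|y|^2/R^2)$ satisfies
\begin{equation}\label{back}
\phi_t+\cL_0\phi+4\ge-4\eta\phi/R^2,\qquad|\cL_0\phi+4|\le C_\eta\phi/R^2 .
\end{equation}
Define $Q(t):=\min_p\int\phi(y-p,t)\dd\sigma_j$, with $p$ real if $j>k$. This function is Lipschitz. At almost every time, its derivative can be computed with a minimizing center held fixed in the patch. We take that center as the origin of $y$.

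Suppose that $Q\le\delta R^2$ for a small $\delta$. The field $X=\nabla\phi-2y$ vanishes for $|y|\le c_\eta R$ and has bounded gradient. By Lemma~\ref{kernel}(i),
\[
|\cB(X,\sigma_j)|\le C_\eta\,\sigma_j(\{|y|\ge c_\eta R\})\int\min\{|y|/R,1\}\dd\sigma_j\le C_\eta(Q/R^2)^{3/2}.
\]
Hence
\[
\cP_0(\nabla\phi,\sigma_j)=-\frac{M_j(M_j-8\pi)}{2\pi}+\int(\cL_0\phi+4)\dd\sigma_j+O_\eta\big((\varrho+\sqrt\delta)Q/R^2\big).
\]
We insert this in \eqref{loc}. For $j\le k$, minimality gives $\int\nabla\phi\dd\sigma_j=0$, so the drift term is $O_\eta(Q)$. For $j>k$, the drift term is $O_\eta(\sqrt Q)$. So is the cost of freezing $a$ at the center, where $a=1+O(R_0)$. In that case also $M_j-8\pi\le-cI$, by \eqref{B}. Using \eqref{back} and $N=o(I)$, we find for small $\delta$ and $R_0$ and large $t_0$ that, whenever $Q\le\delta R^2$,
\begin{equation}\label{Q}
R^{3\eta}(R^{-3\eta}Q)'=Q'+\frac{6\eta Q}{R^2}\ge
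\begin{cases}
\eta Q/R^2-C_\eta I_0,&j\le k,\\
cI_0-C_\eta\sqrt Q,&j>k.
\end{cases}
\end{equation}

For small $c_1,c_2>0$ independent of $R_0$, put
\[
\underline Q:=c_1I_0(R/R_0)^{3\eta}\quad(j\le k),\qquad\underline Q:=c_2I_0^2R^{3\eta}\quad(j>k).
\]
Let $r$ be the value of $R$ at which $\underline Q=\delta R^2$. Then \eqref{Q} applies wherever $Q\le\underline Q$. Also $r/r_j(t_0)\to\infty$, because $(2-3\eta)(1/2+\eta)>1$.

Let $j\le k$. At $R=R_0$, we have $Q\le I_j$, so the minimizing center is within $C\sqrt I$ of the barycenter. From $\varphi\ge s-s^2/2$ we get $Q\ge I_j-C(N+I^2)/R_0^2\ge\underline Q$ at that time. For small $R_0$, the right side of \eqref{Q} is positive where $\underline Q/2\le Q\le\underline Q$. So $Q\ge\underline Q$ up to time $t_0$.

Let $j>k$. The right side of \eqref{Q} is at least $cI_0/2$ where $Q\le\underline Q$. So $Q$ reaches $\underline Q$ within a time $O(I_0)$ and stays above it.

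In both cases, $\int\min\{|y-p|^2/r^2,1\}\dd\sigma_j\ge\delta$ at time $t_0$, for all admissible $p$. Thus the disk of radius $\delta r$ about $p$ has measure at most $8\pi-\delta/3$. For $j>k$, a disk of half this radius with a nonreal center either lies in such a disk or misses the real axis. In the latter case it has measure at most $M_j/2$.
\end{proof}

The next lemma follows from the Gaussian monotonicity formula of Wei \cite{W}. We include the short computation.

\begin{lemma}\label{liouville}
Let $U\ge0$ be a bounded continuous weak solution of
\[
U_t=\Delta U+\nabla\cdot\Big(U\Big(\frac y{2\pi|y|^2}*U\Big)\Big)\quad\text{in }\mathbb R^2\times(-\infty,0],
\]
with mass at most $M<8\pi$ at each time. Then $U(\cdot,0)=0$.
\end{lemma}

\begin{proof}
Let $\tau=1-t$, $g=\e^{-|y|^2/(4\tau)}$ and $\Psi=\int Ug$. Then $g_t+\Delta g=-g/\tau$ and $\nabla g=-gy/(2\tau)$. Moreover,
\[
2K_{gy}(y,w)=g(y)+g(w)+\frac{(g(y)-g(w))(|y|^2-|w|^2)}{|y-w|^2}\le g(y)+g(w).
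\]
Hence $\Psi'\le-(1-M/(8\pi))\Psi/\tau$. This gives $\Psi(0)\le M\tau^{M/(8\pi)-1}$, which tends to $0$ as $\tau\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{exist}, $I+\varrho+|\xi|\to0$, which gives the weak convergence. For $i\le k$, half of the mass of $\sigma_i$ lies in $|y|\le C\sqrt I$. So $\|u\|_{L^\infty(U_i)}\ge c/I$. For $j>k$, each unit interval contains a time with $J_j\le CI$, and then $\|u\|_{L^\infty(U_j)}\ge c/I^2$. Since $L\sim\gamma\sqrt t$ and $\eta$ is arbitrary, \eqref{rates} follows once we show that $r_j^2u$ is bounded on $U_j$. We may assume that $U_j\subset\{|z|\le r_0/8\}$.

Suppose that $r_j^2u\to\infty$ along a sequence of points. Write $\lambda$ for the value of $u^{-1/2}$ at the current point, and choose $K\to\infty$ with $K\lambda/r_j\to0$. We use the doubling argument of \cite{PQS}. If $u>4\lambda^{-2}$ somewhere within parabolic distance $K\lambda$, we move there and repeat. The process stops, and the total displacement is $o(r_j)$. We may thus assume that $u\le4\lambda^{-2}$ within distance $K\lambda$.

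In the patch, after reflection if $j>k$,
\[
u_t=a\nabla\cdot(\nabla u-u\nabla v),\qquad\nabla v=-\frac y{2\pi|y|^2}*\sigma_j+O(1).
\]
Rescale space by $\lambda$, time by $\lambda^2/a$ with $a$ frozen at the chosen point, and consider the density $\lambda^2u/a$. The rescaled densities and drifts are uniformly bounded on expanding cylinders. By parabolic H\"older estimates, a subsequence converges locally uniformly. The kernel decays and the mass is bounded, so the convolution passes to the limit. We obtain a solution $U$ as in Lemma~\ref{liouville} with $U(0,0)>0$. By Lemma~\ref{spread}, its mass is at most $8\pi-\delta_\eta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Necessity is contained in Theorem~\ref{converse}. By \eqref{green}, every term of $W$ is bounded below, and $W\to+\infty$ when two points collide or an interior point approaches $\partial\Omega$. Hence $W$ has a minimum point. For $l\ge1$, Theorem~\ref{main} applies to it.
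\end{proof}

\end{document}
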